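\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exple}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dc}{d_{\mathrm{call}}}
\newcommand{\de}{d_{\mathrm{exo}}}

\begin{document}

\title{Exact limits and optimal moduli of continuity for option prices in exponential L\'evy models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the limit of path-dependent option prices along a weakly converging sequence of exponential L\'evy models, whether or not the martingale property survives, and we give necessary and sufficient conditions for convergence to the prices of the limiting model. We then find the exact order of the largest error on Lipschitz path-dependent and American options that is compatible with an error $\varepsilon$ on call prices. It is $\varepsilon^{1/3}$ for Black--Scholes and NIG models, $\varepsilon^{1/4}$ for the usual jump-diffusions and $\varepsilon^{1/(2+Y)}$ for CGMY models.
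\end{abstract}

\section{Introduction and main results}

An exponential L\'evy model is normally fitted to quoted calls and then used to price other contracts, such as Asian, lookback or American options. The fit is never exact and is regularly revised. One would therefore like to know what happens to the prices of these contracts when the model moves, and how much the calls can tell us about it.

We work with discounted prices, normalised by $S_0=1$, on a fixed interval $[0,T]$, and directly under the chosen martingale measure. A \emph{model} is thus a martingale $S=e^X$, where $X$ is a L\'evy process. It is determined by the Gaussian coefficient $c$ and the L\'evy measure $\nu$ of $X$, or equivalently by the finite measure
$$\Gamma(dx)=c\,\delta_0(dx)+\gamma(x)\nu(dx),\qquad \gamma(x)=\frac{2(e^x-1)^2}{e^x+1}.$$
Objects attached to other models $S^n$ or $\tilde S$ carry an index $n$ or a tilde. Let $D^+$ be the set of non-negative c\`adl\`ag paths on $[0,T]$, and put $\|\omega\|=\sup_{t\le T}|\omega_t|$. A \emph{payoff} is a Borel function $g$ on $D^+$ which is continuous for $\|\cdot\|$ and satisfies $|g(\omega)|\le A\|\omega\|+B$ for some constants $A,B$. Functions of linear growth which are continuous for the Skorokhod topology are payoffs.

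Cawston and Vostrikova \cite[Theorem 1]{CV} proved, by means of the Wiener--Hopf factorisation, that $Eg(S^n)\to Eg(S)$ for Skorokhod continuous payoffs as soon as
\begin{equation}\label{weak}
\Gamma_n\longrightarrow\Gamma\quad\text{weakly}.
\end{equation}
Indeed, if $h$ is a continuous truncation function, their conditions 2 and 3 state that $\int u\,d\Gamma_n\to\int u\,d\Gamma$ for $u=h^2/\gamma$ (with $u(0)=1$) and for all bounded continuous $u$ vanishing at $0$. They also showed that natural choices of martingale measures may lead to a limit which is not a martingale. In that case they obtained the limiting price for bounded payoffs and for the European call.

Our first result treats both situations, for unbounded path-dependent payoffs. We say that $g$ has the \emph{recession function} $g^\infty$ if $g(u_k\omega_k)/u_k\to g^\infty(\omega)$ whenever $u_k\to+\infty$ and $\|\omega_k-\omega\|\to0$. European, Asian and lookback calls and puts all have one. For a path $\omega$ we set $\omega^{[t]}_s=0$ if $s<t$, and $\omega^{[t]}_s=\omega_{s-t}$ if $t\le s\le T$.

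\begin{theorem}\label{t1}
Let $S^n=e^{X^n}$ be models such that $X^n_T\to X_T$ in law, where $X$ is any L\'evy process. Put $S=e^X$ and $\lambda=-\ln ES_1$. Then $0\le\lambda<\infty$ and, for every payoff with a recession function,
\begin{equation}\label{limit}
\lim_{n\to\infty}Eg(S^n)=Eg(S)+\lambda\int_0^TEg^\infty(S^{[t]})\,dt .
\end{equation}
\end{theorem}

In particular, the prices of such a payoff $g\ge0$ tend to $Eg(S)$ if and only if $\lambda=0$ or $g^\infty(S^{[t]})=0$ a.s.\ for almost every $t$. Corrections of a similar nature occur, for a fixed strict local martingale, in the theory of bubbles \cite{CFR,KKN}. As in those papers, we use a change of num\'eraire.

We next compare models uniformly over contracts. An \emph{American payoff} is a family $(G_t)_{t\le T}$ of payoffs, each $1$-Lipschitz for $\|\cdot\|$, such that $G_t(\omega)$ depends only on $\omega|_{[0,t]}$ and is c\`adl\`ag in $t$. Its price is $V_G(S)=\sup_\tau EG_\tau(S)$, where $\tau\le T$ runs over the stopping times of $S$. Let $\de(S,\tilde S)$ be the supremum of the quantities
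$$|Eg(S)-Eg(\tilde S)|\quad\text{and}\quad|V_G(S)-V_G(\tilde S)|$$
over all $1$-Lipschitz payoffs $g$ and all American payoffs $G$.

\begin{theorem}\label{t2}
For models $S^n$ and $S$, the following are equivalent:
\begin{itemize}
\item[(a)] condition (\ref{weak}) holds;
\item[(b)] $E(S^n_T-K)^+\to E(S_T-K)^+$ for every $K>0$;
\item[(c)] $Eg(S^n)\to Eg(S)$ for every payoff $g$;
\item[(d)] $\de(S^n,S)\to0$.
\end{itemize}
\end{theorem}

Our main aim is the sharp quantitative form of the implication from (b) to (d), when calls of all maturities are available. Fix a model $S$ and define
$$\dc(S,\tilde S)=\sup_{t\le T,\;K>0}|E(S_t-K)^+-E(\tilde S_t-K)^+|,$$
$$\Omega(\varepsilon)=\sup\{\de(S,\tilde S):\ \dc(S,\tilde S)\le\varepsilon\}.$$
The last supremum is over \emph{all} models $\tilde S$: nothing is assumed about their characteristics. The order of $\Omega$ is governed by a version of Pruitt's function \cite{P},
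$$H(r)=1+\frac{c}{r^2}+\int\Big(\frac{x^2}{r^2}\wedge1\Big)\nu(dx),\qquad r>0.$$
Since $H$ is continuous and non-increasing, the equation $r^2=\varepsilon H(r)$ has a unique solution $r=\rho(\varepsilon)$, and $\rho(\varepsilon)\to0$ as $\varepsilon\to0$. From now on, $C$ denotes positive constants which may depend on $T$ and on the model $S$, but never on $\tilde S$, $r$ or $\varepsilon$.

\begin{theorem}\label{t3}
Suppose that
\begin{equation}\label{mom}
\int_{x>1}x^2e^x\nu(dx)<\infty .
\end{equation}
Then $\Omega(\varepsilon)\le C\rho(\varepsilon)$ for all small $\varepsilon$. If $\nu=0$, we also have $\Omega(\varepsilon)\le C\varepsilon^{1/3}$ for all small $\varepsilon$.
\end{theorem}

\begin{theorem}\label{t4}
Suppose that $\nu$ dominates a positive multiple of Lebesgue measure on some open interval. Then $\Omega(\varepsilon)\ge\rho(\varepsilon)/C$ for all small $\varepsilon$. If instead $\nu=0$ and $c>0$, then $\Omega(\varepsilon)\ge\varepsilon^{1/3}/C$ for all small $\varepsilon$.
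\end{theorem}

No regularity of the small jumps is needed, and (\ref{mom}) holds whenever $ES_T^p<\infty$ for some $p>1$. Under (\ref{mom}) we obtain the following exact orders.
\begin{center}
\begin{tabular}{l|c|c}
Model $S$ & order of $H(r)$ & order of $\Omega(\varepsilon)$\\ \hline
Black--Scholes & $r^{-2}$ & $\varepsilon^{1/3}$\\
Merton, Kou & $r^{-2}$ & $\varepsilon^{1/4}$\\
NIG & $r^{-1}$ & $\varepsilon^{1/3}$\\
CGMY, $0<Y<2$ & $r^{-Y}$ & $\varepsilon^{1/(2+Y)}$\\
Variance Gamma & $\ln(1/r)$ & $(\varepsilon\ln(1/\varepsilon))^{1/2}$
\end{tabular}
\end{center}

\begin{rem}
For non-zero L\'evy measures not covered by Theorem \ref{t4}, for instance atomic ones, we only prove the upper bound. Also, $\Omega$ describes the worst contract, and a given option may behave better.
\end{rem}

The earlier quantitative comparisons known to us start from the measures or from the characteristics. Vostrikova \cite{V} estimated the effect of a change of measures on call and put prices. Wasserstein bounds at a fixed time were given by Mariucci and Rei\ss{} \cite{MR} and by Breton and Privault \cite{BP}, who obtain the cube root of a Fortet--Mourier distance between jump characteristics. Sharp fixed-time bounds for L\'evy laws of finite variance are due to Autran \cite{A}. Couplings of whole L\'evy paths are studied in \cite{GKM,KL}. In Theorem \ref{t3}, by contrast, only prices are known to be close. The recovery of the characteristics from the calls of one maturity is an ill-posed problem, analysed by Belomestny and Rei\ss{} \cite{BR}.

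Two of our tools are adapted from earlier work. Lemma \ref{Lcoup} is a multiplicative, continuous-time variant of the sequential couplings of Sakhanenko \cite{S1,S2}, and its use for optimal stopping follows Dolinsky \cite{D}. Oscillating perturbations of the L\'evy measure, which we use in Section 4, are a standard source of statistical lower bounds (cf.\ \cite{BR}).

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We begin with notation used in all the proofs. Let $C_b^\infty$ be the space of smooth functions on $\R$ which are bounded together with each of their derivatives. For a model $S$, the formula $\Pi_tu(y)=E[S_t\,u(y+X_t)]$ defines a Markov convolution semigroup, whose generator on $C_b^\infty$ is
\begin{equation}\label{gen}
\cL u=\frac c2(u''+u')+\int\big[e^x(u(\cdot+x)-u)-(e^x-1)u'\big]\nu(dx).
\end{equation}
Put $I\varphi(x)=\int_0^\infty e^{-y}\varphi(x-y)dy$, so that $I$ is the inverse of $u\mapsto u+u'$ on $C_b^\infty$. All these operators preserve $C_b^\infty$. By Fubini's theorem they commute with each other, with those of any other model and with differentiation. If $f$ is Lipschitz on $[0,\infty[$ and $\varphi(x)=f'(e^x)$, then $f(e^x)=f(0)+e^xI\varphi(x)$, and so
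\begin{equation}\label{price}
Ef(S_t)=f(0)+\Pi_tI\varphi(0).
\end{equation}
For $\varphi\in C_b^\infty$ we set
\begin{equation}\label{Lam}
\Lambda\varphi=\cL I\varphi(0)=\frac c2\varphi'(0)+\int\Big(\int_0^xe^y(\varphi(y)-\varphi(0))\,dy\Big)\nu(dx).
\end{equation}
Given two models and $0<r\le1$, let
$$\mathcal F_r=\{\varphi\in C_b^\infty:\|\varphi^{(j)}\|_\infty\le r^{-j},\ 0\le j\le5\},\qquad
D(r)=\sup_{\varphi\in\mathcal F_r}|\Lambda\varphi-\tilde\Lambda\varphi|.$$
The function $\varphi(x)=e^{-x}\gamma'(x)=2-8(1+e^x)^{-2}$ satisfies $\Lambda\varphi=\Gamma(\R)$. Hence
\begin{equation}\label{mass}
\tilde\Gamma(\R)\le\Gamma(\R)+CD(r).
\end{equation}

\begin{lemma}\label{Lsup}
Every model satisfies $E\|S\|\le2+20\,T\,\Gamma(\R)$.
\end{lemma}

\begin{proof}
Put $a=\frac32T\Gamma(\R)$ and note that $(e^x-1)^2\wedge|e^x-1|\le\frac32\gamma(x)$. We have $S=1+\int S_-dL$, where $L$ is a L\'evy martingale with jumps $e^{\Delta X}-1$. Write $L=L^1+L^2$, where $L^2$ is the compensated sum of the jumps larger than $1$. Stop $S$ when it first exceeds a given level, and let $M<\infty$ be the expected supremum of the stopped process.

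Since $ES_t=1$, the integral against $L^2$ has expected total variation at most $2a$. To the stopped integral $U$ against $L^1$ we apply Lenglart's inequality $E\|U\|\le3E\langle U\rangle_T^{1/2}$, and then the Cauchy--Schwarz inequality. This gives $E\|U\|\le3\sqrt{aM}\le M/2+9a/2$. Thus $M\le2+13a$, and we let the level tend to infinity.
\end{proof}

\begin{lemma}\label{Lcoup}
Let $0<r\le1$. Any two models can be realised on one probability space so that $X$ is a L\'evy process for the filtration of $(X,\tilde X)$ and
\begin{equation}\label{coup}
E\|S-\tilde S\|\le C_0\,(r+TD(r))\,E\|S\|,
\end{equation}
where $C_0$ is an absolute constant. Moreover,
\begin{equation}\label{exo}
\de(S,\tilde S)\le C\,(1+D(r))\,(r+D(r)).
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth probability density $p$ supported by $[-1,1]$. Let $Z>0$ be a random variable, independent of the models, such that $r^{-1}\ln Z$ has density $p$. Let $m$ be a power of $2$ and $\delta=T/m$.

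\emph{One step.} For a $1$-Lipschitz function $f$, put $F(s)=Ef(sZ)$. Then
$$\varphi(x):=F'(e^x)=\int f'(e^y)\,e^{y-x}\,r^{-1}p((y-x)/r)\,dy$$
belongs to $C_1\mathcal F_r$, with $C_1$ an absolute constant. Both semigroups preserve $\mathcal F_r$, so (\ref{price}) gives
$$|EF(S_\delta)-EF(\tilde S_\delta)|=\Big|\int_0^\delta(\Lambda-\tilde\Lambda)(\Pi_s\tilde\Pi_{\delta-s}\varphi)\,ds\Big|\le C_1\delta D(r).$$
By Kantorovich--Rubinstein duality and the gluing lemma, there is a vector $(Z,R,\tilde Z,\tilde R)$ such that $(Z,R)$ has the law of $(Z,S_\delta)$, the pair $(\tilde Z,\tilde R)$ has the law of $(Z,\tilde S_\delta)$, and
$$E|ZR-\tilde Z\tilde R|\le C_1\delta D(r).$$

\emph{Iteration.} Take independent variables $Z_0,R_1,\dots,R_m$, with $Z_0$ distributed as $Z$ and each $R_k$ as $R$. For $k=1,\dots,m$, use fresh randomness to draw $(Z_k,\tilde R_k)$ from the conditional law of $(\tilde Z,\tilde R)$ given $(Z,R)=(Z_{k-1},R_k)$. Each step replaces a pair of independent variables by another such pair. Hence, by induction on $k$,
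$$\tilde R_1,\dots,\tilde R_k,\ Z_k,\ R_{k+1},\dots,R_m$$
are independent, with the laws of $\tilde R$, $Z$ and $R$ respectively. The products $s_k=R_1\cdots R_k$ and $\tilde s_k=\tilde R_1\cdots\tilde R_k$ therefore have the laws of the two models on the grid of mesh $\delta$. By telescoping,
$$Z_0s_k-Z_k\tilde s_k=\sum_{j=1}^k\tilde s_{j-1}\,(Z_{j-1}R_j-Z_j\tilde R_j)\,\frac{s_k}{s_j}.$$
For each $j$, the variables $\tilde s_{j-1}$, $Z_{j-1}R_j-Z_j\tilde R_j$ and $\max_{k\ge j}s_k/s_j$ are independent, and $E\tilde s_{j-1}=1$. So
$$E\max_k|Z_0s_k-Z_k\tilde s_k|\le C_1TD(r)E\|S\|.$$
As $e^{-r}\le Z_k\le e^r$, we also have $|s_k-\tilde s_k|\le7rs_k+e|Z_0s_k-Z_k\tilde s_k|$. This proves (\ref{coup}) on the grid. Note that $(R_j,\tilde R_j)_{j\le k}$ is independent of $(R_j)_{j>k}$.

\emph{Continuous time.} Extend each grid coupling to a coupling of $X$ and $\tilde X$, using the conditional laws of the paths given their values on the grid. The marginals are fixed, so a subsequence converges weakly on the product of the Skorokhod spaces as $m\to\infty$. Neither process has a fixed time of discontinuity, so the joint finite-dimensional laws converge too. Thus the bound and the independence property hold for the limit on every dyadic grid. They extend to all times by monotone convergence and right-continuity.

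\emph{Prices.} For a $1$-Lipschitz payoff, the difference of prices is at most $E\|S-\tilde S\|$. Next, $V_G(S)$ does not change if we allow all stopping times of the joint filtration. For exercise dates in a finite grid this follows by backward induction, since the future increments of $X$ are independent of the joint past. The general case follows by rounding stopping times upwards and dominated convergence. Consequently $V_G(\tilde S)\le V_G(S)+E\|S-\tilde S\|$. We now exchange the roles of the two models, and bound $E\|\tilde S\|$ by Lemma \ref{Lsup} and (\ref{mass}). This gives (\ref{exo}).
\end{proof}

\begin{lemma}\label{Lconv}
If the models $S^n$ and $S$ satisfy (\ref{weak}), then $\de(S^n,S)\to0$, and they can be realised on one space so that $E\|S^n-S\|\to0$.
\end{lemma}

\begin{proof}
By (\ref{Lam}), $\Lambda\varphi=\int k_\varphi\,d\Gamma$, where
$$k_\varphi(x)=\frac{x^2}{\gamma(x)}\int_0^1\!\!\int_0^1se^{sx}\varphi'(usx)\,du\,ds$$
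and $x^2/\gamma(x)$ is read as $1$ at $x=0$. For $\varphi\in\mathcal F_r$ we also have $|k_\varphi(x)|\le2|e^x-1|/\gamma(x)$. So for fixed $r$ these functions are uniformly bounded on $\R$ and equicontinuous on compact sets. Tightness of $(\Gamma_n)$ and Ascoli's theorem show that the quantity $D(r)$ of the pair $(S,S^n)$ tends to $0$. We apply Lemma \ref{Lcoup} with $r=r_n$ tending to $0$ slowly enough, and glue the couplings along $S$.
\end{proof}

\begin{lemma}\label{Lsplit}
Under the assumptions of Theorem \ref{t1}, we have $0\le\lambda<\infty$, and $\bar S_t=e^{\lambda t}S_t$ is a model. Let $\Gamma$ be its measure. There are $\ell_n\to\infty$ such that the restriction $\bar\Gamma_n$ of $\Gamma_n$ to $]-\infty,\ell_n]$ tends weakly to $\Gamma$, and
$$p_n:=\nu_n(]\ell_n,\infty[)\to0,\qquad\lambda_n:=\int_{x>\ell_n}(e^x-1)\nu_n(dx)\to\lambda .$$
\end{lemma}

\begin{proof}
Fatou's lemma gives $0<ES_T\le1$, whence the first assertions. By \cite[Theorem VII.2.9]{JS}, convergence in law implies that $c_n+\int h^2d\nu_n\to c+\int h^2d\nu$, and that $\int f\,d\nu_n\to\int f\,d\nu$ for all bounded continuous $f$ which are $o(x^2)$ at $0$. Taking $f=u\gamma-u(0)h^2$, we get $\int u\,d\Gamma_n\to\int u\,d\Gamma$ for every bounded continuous $u$ vanishing near $+\infty$. Hence the restrictions to $]-\infty,\ell]$ converge weakly whenever $\Gamma(\{\ell\})=0$, and a diagonal argument provides $\ell_n$. Moreover $\limsup p_n\le\nu([\ell,\infty[)$ for all $\ell>0$, so $p_n\to0$.

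Let $\bar S^n$ be the model given by $\bar\Gamma_n$. By the L\'evy--It\^o decomposition,
\begin{equation}\label{split}
S^n_t=Y^n_t\,e^{J^n_t},\qquad Y^n_t=e^{-\lambda_nt}\bar S^n_t,
\end{equation}
where $J^n$ is an independent compound Poisson process made of the jumps larger than $\ell_n$. Since $p_n\to0$, we have $\ln\bar S^n_T-\lambda_nT\to X_T$ in law. By Lemma \ref{Lconv}, $\ln\bar S^n_T\to X_T+\lambda T$ in law. Therefore $\lambda_n\to\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume (a). Lemma \ref{Lconv} gives (d). It also gives (c), because $g(S^n)\to g(S)$ in probability and the bound $A\|S^n\|+B$ converges in $L^1$. Each of (c) and (d) contains (b).

Assume (b). Call prices are convex in $K$, so their derivatives converge wherever the limit is differentiable. This means that $X^n_T\to X_T$ in law. Lemma \ref{Lsplit} applies with $\lambda=0$, and $\Gamma_n(]\ell_n,\infty[)\le2\lambda_n\to0$. Thus (a) holds.
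\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $\lambda=0$, we have just seen that (\ref{weak}) holds, and Theorem \ref{t2} applies. Let $\lambda>0$. By Lemmas \ref{Lconv} and \ref{Lsplit}, we can realise the processes $Y^n$ of (\ref{split}) together with $S$ so that $E\|Y^n-S\|\to0$. We take a copy of $S^n$ independent of $(Y^n,S)$. As $\Gamma_n(\R)\le\bar\Gamma_n(\R)+2\lambda_n$, Lemma \ref{Lsup} shows that $\sup_nE\|S^n\|<\infty$.

The last jump of $J^n$ before $T$ has time $t$ and size $x>\ell_n$ with distribution $e^{-p_n(T-t)}dt\,\nu_n(dx)$. Conditioning on it does not alter the law of $J^n$ on $[0,t[$. Hence
\begin{equation}\label{last}
Eg(S^n)=e^{-p_nT}Eg(Y^n)+\int_0^Te^{-p_n(T-t)}\int_{x>\ell_n}Eg(\omega)\,\nu_n(dx)\,dt,
\end{equation}
where $\omega=S^n\mathbf 1_{[0,t[}+U\,(Y^n)^{[t]}$ and $U=e^xS^n_t$. The first term tends to $Eg(S)$.

Fix $t$, and define a probability measure by
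$$\hat E_n[\,\cdot\,]=\frac1{\lambda_n+p_n}\int_{x>\ell_n}E[U\,\cdot\,]\,\nu_n(dx).$$
The inner integral in (\ref{last}) equals $(\lambda_n+p_n)\hat E_n[g(\omega)/U]$. Under this measure the pair $(Y^n,S)$ keeps its law, and
$$\hat E_n\Big[\frac1U+\Big\|\frac\omega U-S^{[t]}\Big\|\Big]\le\frac{p_n(1+E\|S^n\|)}{\lambda_n+p_n}+E\|Y^n-S\|\longrightarrow0 .$$
After gluing these measures along $S$, we have $1/U\to0$ and $\|\omega/U-S^{[t]}\|\to0$ in $L^1$. So $g(\omega)/U\to g^\infty(S^{[t]})$ in probability. The convergence holds in $L^1$ too, since $|g(\omega)|/U\le A\|\omega/U\|+B/U$. The same inequality bounds the inner integral uniformly in $n$ and $t$. Dominated convergence in (\ref{last}) now gives (\ref{limit}).
\end{proof}

\begin{exple}
Take $c_n=1$ and $\nu_n=\lambda e^{-n}\delta_n$ with $\lambda>0$. The limit is $X_t=W_t-(\frac12+\lambda)t$, with $W$ a Brownian motion. The same limit arises from minimal entropy measures in \cite[Example 1]{CV}. For a European call the correction in (\ref{limit}) is $1-e^{-\lambda T}$, in agreement with \cite[Remark 2]{CV}. For the Asian payoff $(\omega_T-\frac1T\int_0^T\omega_sds)^+$ and the lookback payoff $\|\omega\|-\omega_T$, the corrections are respectively
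$$\lambda\int_0^TE\Big(S_t-\frac1T\int_0^tS_s\,ds\Big)^+dt\quad\text{and}\quad\lambda\int_0^TE\Big(\sup_{s\le t}S_s-S_t\Big)dt .$$
\end{exple}

\section{Proof of Theorem \ref{t3}}

In view of (\ref{exo}), we have to estimate $D(r)$ from call prices. Throughout this section $\dc(S,\tilde S)\le\varepsilon$. Put
\begin{equation}\label{Gt}
B_t(x)=e^x\big(E\mathbf 1_{\{X_t>x\}}-E\mathbf 1_{\{\tilde X_t>x\}}\big).
\end{equation}
This function is integrable with integral $0$, and $\int_k^\infty B_t(x)dx$ is the difference of the two call prices of strike $e^k$. By (\ref{price}), $(\Pi_t-\tilde\Pi_t)I\varphi(0)=\int\varphi B_t\,dx$. An integration by parts bounds this by $\varepsilon\|\varphi'\|_1$ when $t\le T$, where $\|\cdot\|_1$ is the norm of $L^1(\R)$. Using translation invariance, and telescoping when $t>T$, we obtain
\begin{equation}\label{input}
\|(\Pi_t-\tilde\Pi_t)I\varphi\|_\infty\le\lceil t/T\rceil\,\varepsilon\,\|\varphi'\|_1,\qquad t>0,\ \varphi\in C_b^\infty .
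\end{equation}

Fix $0<r\le1$ and put $q=H(r)$. There is a real number $b$, depending on $r$, such that $\cL u=bu'+\cL_0u$ with
$$\cL_0u=\frac c2u''+\int\big[u(\cdot+x)-u-xu'\mathbf 1_{\{|x|\le r\}}\big]e^x\nu(dx).$$
We define $\tilde\cL_0u=\tilde\cL u-bu'$, with the \emph{same} number $b$. The next lemma says that at scale $r$ the unknown model moves no faster than $S$.

\begin{lemma}\label{Lspeed}
There is $\eta>0$, depending only on $S$ and $T$, such that for $\varepsilon\le\eta r$, $u\in C_b^\infty$ and $p\in\{1,\infty\}$,
$$\|\cL_0u\|_p+\|\tilde\cL_0u\|_p\le Cq\,\big(\|u\|_p+r\|u'\|_p+r^2\|u''\|_p\big).$$
\end{lemma}

\begin{proof}
Let $a=c/r^2+\int(x^2/r^2\wedge1)e^x\nu(dx)$, so that $a\le Cq$. Taylor's formula gives the bound for $\cL_0$. Let $\tilde a$ and $\tilde b$ be the analogues of $a$ and $b$ for $\tilde S$. The same argument applies to $\tilde\cL_0$ once we show that
\begin{equation}\label{need}
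\tilde a+|\tilde b-b|/r\le Cq .
\end{equation}

Let $\zeta$ and $\tilde\zeta$ be the L\'evy processes generated by $\cL_0$ and $\tilde\cL_0$, and let $w(x)=1-e^{-x^2/r^2}$. We have $Ew(\zeta_t)\le t\|\cL_0w\|_\infty\le Cqt$. Applying (\ref{input}) to $\varphi=w+w'$, we deduce that $Ew(\tilde\zeta_t)\le C(qt+\varepsilon/r)$ for $t\le T$.

If $|\xi|\le1/r$, then $|e^{i\xi x}-1|^2\le5w(x)$. Write $Ee^{i\xi\tilde\zeta_t}=e^{t\psi(\xi)}$ and recall that $q\ge1$. For $\eta\le T$ small enough it follows that
$$|e^{t\psi(\xi)}-1|\le\tfrac12\qquad\text{for }0\le t\le\eta/q,\ |\xi|\le1/r .$$
By continuity in $t$, the number $t\psi(\xi)$ is then the principal logarithm of $e^{t\psi(\xi)}$, and so $|\psi(\xi)|\le q/\eta$. Since $1-y^{-1}\sin y\ge(y^2\wedge1)/7$, the mean of $-\mathrm{Re}\,\psi$ over $[0,1/r]$ is at least $\tilde a/7$. Finally, $|\psi(1/r)-i(\tilde b-b)/r|\le2\tilde a$. These three inequalities give (\ref{need}).
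\end{proof}

\begin{lemma}\label{Lkey}
Put $[\varphi]_r=\sum_{j=1}^5r^{j-1}\|\varphi^{(j)}\|_1$. If $\varepsilon\le\eta r$, then for all $\varphi\in C_b^\infty$,
$$|\Lambda\varphi-\tilde\Lambda\varphi|\le C\,\varepsilon H(r)\,[\varphi]_r .$$
\end{lemma}

\begin{proof}
Let $v=(q-\cL_0)(q-\tilde\cL_0)\varphi$. Two applications of Lemma \ref{Lspeed} give $\|v'\|_1\le Cq^2[\varphi]_r$. The semigroup generated by $\cL_0$ is $u\mapsto\Pi_tu(\cdot-bt)$, so
$$\int_0^\infty e^{-qt}\,\Pi_tIv(-bt)\,dt=(q-\tilde\cL_0)I\varphi(0).$$
The operators commute, so the same integral with $\tilde\Pi_t$ equals $(q-\cL_0)I\varphi(0)$. By subtraction,
$$\Lambda\varphi-\tilde\Lambda\varphi=\int_0^\infty e^{-qt}\,(\Pi_t-\tilde\Pi_t)Iv(-bt)\,dt .$$
By (\ref{input}) and $q\ge1$, the modulus of the right-hand side is at most $(1+1/T)\,\varepsilon\|v'\|_1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $r=\rho(\varepsilon)$. For small $\varepsilon$ we have $r\le1$ and $\varepsilon\le r^2\le\eta r$, so Lemma \ref{Lkey} reads
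\begin{equation}\label{key}
|\Lambda\varphi-\tilde\Lambda\varphi|\le Cr^2[\varphi]_r .
\end{equation}
Choose a smooth partition of unity $\chi_-,\chi_0,\chi_+\ge0$, with supports in $]-\infty,-1]$, $[-2,2]$ and $[1,\infty[$. Let $\varphi\in\mathcal F_r$. Since $[\chi_0\varphi]_r\le C/r$, we have $|(\Lambda-\tilde\Lambda)(\chi_0\varphi)|\le Cr$.

The quantities $[\chi_\pm\varphi]_r$ may be infinite, and we use instead the monotonicity of the tails. Put $N(x)=\nu(]x,\infty[)$ for $x>0$ and $N(x)=\nu(]-\infty,x[)$ for $x<0$. If $u\in C_b^\infty$ vanishes near $0$, then (\ref{Lam}) becomes
$$\Lambda u=\int\mathrm{sgn}(x)\,u(x)\,e^xN(x)\,dx .$$
Using $|y|=2y^+-y$, we get
\begin{equation}\label{tails}
\begin{aligned}
|(\Lambda-\tilde\Lambda)(\chi_\pm\varphi)|&\le\int\chi_\pm e^x|N-\tilde N|\,dx\\
&\le2\int\chi_\pm e^x(N-\tilde N)^+dx+|(\Lambda-\tilde\Lambda)\chi_\pm| .
\end{aligned}
\end{equation}
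The last term is at most $Cr^2$ by (\ref{key}).

Let $|x|\ge1$ and $r\le\theta\le1$. Let $J$ be the closed interval with endpoints $x$ and $x+\theta\,\mathrm{sgn}(x)$, and let $\kappa$ be a fixed smooth probability density rescaled to have its support in $J$. The function $u(y)=e^{x-y}\kappa(y)$ satisfies $[u]_r\le C/\theta$, so (\ref{key}) gives $e^x|\int\kappa(N-\tilde N)dy|\le Cr^2/\theta$. By monotonicity, $\int\kappa\tilde N\,dy\le\tilde N(x)$ and $\int\kappa N\,dy\ge N(x)-\nu(J)$. Therefore
\begin{equation}\label{point}
e^x(N-\tilde N)^+(x)\le e^x\nu(J)+Cr^2/\theta .
\end{equation}

For $1\le|x|\le r^{-1/2}$ we take $\theta=rx^2$. Then $y\in J$ implies $|y|\ge1$ and $|y-x|\le1\wedge ry^2$. For $|x|>r^{-1/2}$ we simply use $(N-\tilde N)^+\le rx^2N$. By Fubini's theorem,
$$\int_{|x|\ge1}e^x(N-\tilde N)^+dx\le Cr\Big(\int_{|y|\ge1}y^2e^y\nu(dy)+\int_{|x|\ge1}\big(x^{-2}+x^2e^xN(x)\big)dx\Big).$$
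Both integrals on the right are finite by (\ref{mom}). We conclude that $D(r)\le Cr$, and (\ref{exo}) gives $\de(S,\tilde S)\le C\rho(\varepsilon)$.

Suppose now that $\nu=0$, and take $r=\varepsilon^{1/3}$. For small $\varepsilon$, Lemma \ref{Lkey} gives $|\Lambda u-\tilde\Lambda u|\le Cr[u]_r$. Replace each function $\chi$ of the partition of unity by $\chi(\cdot/r)$. Then $[\chi_\pm]_r\le C$, and $[\chi_0\varphi]_r\le C$ for $\varphi\in\mathcal F_r$. Inequality (\ref{tails}) still holds, and $(N-\tilde N)^+=0$. So again $D(r)\le Cr$, and (\ref{exo}) ends the proof.
\end{proof}

\section{Proof of Theorem \ref{t4}}

We construct perturbations of $S$ which calls hardly detect. For $u\in\R$ we write $z=1+iu$ and $ES_t^z=e^{t\Psi(u)}$, where
$$\Psi(u)=\frac c2z(z-1)+\int\big[e^{zx}-1-z(e^x-1)\big]\nu(dx).$$
We also put
$$\Phi(u)=-\mathrm{Re}\,\Psi(u)=\frac{cu^2}2+\int(1-\cos ux)e^x\nu(dx).$$

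\begin{lemma}\label{Lfour}
If $\tilde c\ge c/2$ and $\tilde\nu\ge\nu/2$, then
$$\dc(S,\tilde S)\le\frac1\pi\sup_{t\le T}\int te^{-t\Phi(u)/2}\,\frac{|\Psi(u)-\tilde\Psi(u)|}{|z(z-1)|}\,du .$$
\end{lemma}

\begin{proof}
The function (\ref{Gt}) has Fourier transform $\hat B_t(u)=(e^{t\Psi(u)}-e^{t\tilde\Psi(u)})/z$. By L\'evy's inversion formula, its integral over any interval is at most $\pi^{-1}\int|\hat B_t(u)|\,|u|^{-1}du$ in modulus. Both exponents have real part at most $-\Phi/2$, so $|e^{t\Psi}-e^{t\tilde\Psi}|\le te^{-t\Phi/2}|\Psi-\tilde\Psi|$.
\end{proof}

\begin{lemma}\label{Lfreq}
For every $0<r\le1$ there is $\xi\in[1/r,2/r]$ such that, for all $u\in\R$ and both signs,
$$\frac1{1+\Phi(u)}\le C\,\frac{1+(u\pm\xi)^2}{H(r)} .$$
\end{lemma}

\begin{proof}
The function $y\mapsto\int_1^2(1-\cos sy)\,ds$ is continuous and positive for $y\ne0$. It is equivalent to $7y^2/6$ at $0$ and tends to $1$ at infinity. It therefore dominates a positive multiple of $y^2\wedge1$. Averaging $\Phi$ over $[1/r,2/r]$, and using $\nu(]-\infty,-1])<\infty$, we find $\xi$ in this interval with $H(r)\le C(1+\Phi(\xi))$. It remains to note that $\Phi$ is even, that $\Phi(u+v)\le2\Phi(u)+2\Phi(v)$, and that $\Phi(v)\le C(1+v^2)$.
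\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose that $\nu(dx)\ge\ell\,dx$ on a non-degenerate compact interval $J$ not containing $0$, with $\ell>0$. Fix a smooth non-zero function $\chi$, supported by $J$, with $0\le\chi\le\ell/4$. For small $r$, take $\xi$ from Lemma \ref{Lfreq} and set
$$\beta(x)=\chi(x)\cos\xi x,\qquad\sigma=\xi^{-2}(\beta''+\beta').$$
Then $\sigma$ is supported by $J$, and $\sigma=-\beta+O(r)$ uniformly. So for small $r$ the pair $\tilde c=c$, $\tilde\nu=\nu+\sigma\,dx$ defines a model with $\tilde\nu\ge\nu/2$.

\emph{Calls.} Integration by parts gives $\int e^{sx}\sigma\,dx=\xi^{-2}s(s-1)\int e^{sx}\beta\,dx$ for every complex $s$. In particular $\int\sigma\,dx=\int e^x\sigma\,dx=0$, and
$$\frac{\tilde\Psi(u)-\Psi(u)}{z(z-1)}=\frac{k(u+\xi)+k(u-\xi)}{2\xi^2},\qquad k(v)=\int e^{(1+iv)x}\chi(x)\,dx .$$
The function $k$ is rapidly decreasing, and $te^{-t\Phi/2}\le C/(1+\Phi)$ for $t\le T$. Lemmas \ref{Lfour} and \ref{Lfreq} thus give a constant $C_2\ge1$ such that
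\begin{equation}\label{small}
\dc(S,\tilde S)\le C_2\,r^2/H(r).
\end{equation}

\emph{A path-dependent payoff.} Let $\phi(x)=r\chi(x)(1+\cos\xi x)$. Then $0\le\phi\le Cr$, $|\phi'|\le C$, and
\begin{equation}\label{gap}
\int\phi\,d(\nu-\tilde\nu)=\frac r2\int\chi^2dx+O(r^2).
\end{equation}
Put $f(a,b)=(a\wedge1)\,\phi(\ln(b/a))$ for $a,b>0$, and $f(a,b)=0$ if $ab=0$. Where $f\neq0$, the ratio $b/a$ lies in the compact set $e^J$. So $f$ is Lipschitz on $[0,\infty[^2$, uniformly in $r$.

Let $\Sigma(\omega)=\sum_{0<t\le T}f(\omega_{t-},\omega_t)$. By the compensation formula,
$$E\Sigma(S)=\int\phi\,d\nu\,\int_0^TE(S_t\wedge1)\,dt,$$
and similarly for $\tilde S$. Since $E(S_t\wedge1)=1-E(S_t-1)^+$, it follows from (\ref{small}) and (\ref{gap}) that $E\Sigma(S)-E\Sigma(\tilde S)\ge2\alpha r$ for small $r$, with $\alpha>0$ independent of $r$.

Let $g(\omega)$ be the sum of the $m$ largest terms of $\Sigma(\omega)$, that is, the supremum of the sums over $m$ distinct times. This payoff is $Cm$-Lipschitz, and $g\le\Sigma$. If $N_J$ denotes the number of jumps of $X$ on $[0,T]$ with size in $J$, then
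$$E\Sigma(S)-Eg(S)\le CrE(N_J-m)^+.$$
As $N_J$ is a Poisson variable, we can fix $m$, independently of $r$, so that this is at most $\alpha r$. Then $Eg(S)-Eg(\tilde S)\ge\alpha r$, whence $\de(S,\tilde S)\ge r/C$.

Finally, take $r=C_2^{-1/2}\rho(\varepsilon)$. Since $H$ is non-increasing, (\ref{small}) gives $\dc(S,\tilde S)\le\varepsilon$. Hence $\Omega(\varepsilon)\ge\rho(\varepsilon)/C$.

\emph{The Black--Scholes model.} Let $\nu=0$ and $c>0$. For $r\le1$ with $r^2\le c/2$, take $\tilde c=c-r^2$ and $\tilde\nu=\delta_r$. Then
$$\tilde\Psi(u)-\Psi(u)=z\int_0^r\big[e^y(e^{iuy}-1)-iuy\big]dy,$$
whose modulus is at most $Cr^3|z(z-1)|(1+|u|)$. By Lemma \ref{Lfour},
$$\dc(S,\tilde S)\le Cr^3\sup_{t\le T}\int t(1+|u|)e^{-ctu^2/4}du\le Cr^3 .$$
The payoff $g(\omega)=\frac12\sup_{0<t\le T}|\omega_t-\omega_{t-}|$ is $1$-Lipschitz and $g(S)=0$. Considering only the first jump of $\tilde S$, we find
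$$Eg(\tilde S)\ge\frac{e^r-1}2\int_0^T\exp(-te^r)\,dt\ge r/C .$$
Taking for $r$ a small multiple of $\varepsilon^{1/3}$ gives $\Omega(\varepsilon)\ge\varepsilon^{1/3}/C$.
\end{proof}

\begin{rem}
Both payoffs in this proof are Lipschitz and invariant under changes of time, hence continuous for the Skorokhod topology. The lower bounds therefore already hold within the class of options considered in \cite{CV}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} A. Autran, Second-order Wasserstein response for L\'evy laws, arXiv:2610.01411.

\bibitem{BR} D. Belomestny, M. Rei\ss, Spectral calibration of exponential L\'evy models, \emph{Finance Stoch.} 10 (2006).

\bibitem{BP} J.-C. Breton, N. Privault, Wasserstein distance estimates for jump-diffusion processes, \emph{Stochastic Process. Appl.} 172 (2024), 104334.

\bibitem{CFR} P. Carr, T. Fisher, J. Ruf, On the hedging of options on exploding exchange rates, arXiv:1202.6188.

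\bibitem{CV} S. Cawston, L. Vostrikova, On continuity properties for option prices in exponential L\'evy models, arXiv:0904.3274.

\bibitem{D} Y. Dolinsky, Error estimates for multinomial approximations of American options in Merton's model, arXiv:1004.1575.

\bibitem{GKM} J. Gonz\'alez C\'azares, D. Kramer-Bang, A. Mijatovi\'c, Asymptotically optimal Wasserstein couplings for the small-time stable domain of attraction, arXiv:2411.03609.

\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, Springer, 1987.

\bibitem{KL} W. Y. Kang, T. S. Lim, On optimal Markovian couplings of L\'evy processes, arXiv:2509.23086.

\bibitem{KKN} C. Kardaras, D. Kreher, A. Nikeghbali, Strict local martingales and bubbles, arXiv:1108.4177.

\bibitem{MR} E. Mariucci, M. Rei\ss, Wasserstein and total variation distance between marginals of L\'evy processes, arXiv:1710.02715.

\bibitem{P} W. E. Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.} 9 (1981).

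\bibitem{S1} A. I. Sakhanenko, Simple method of obtaining estimates in the invariance principle, \emph{Lecture Notes in Math.} 1299, Springer, 1988.

\bibitem{S2} A. I. Sakhanenko, A new way to obtain estimates in the invariance principle, \emph{High Dimensional Probability II}, Birkh\"auser, 2000.

\bibitem{V} L. Vostrikova, On the stability of call/put option's prices in incomplete models under statistical estimations, arXiv:0904.0984.

\end{thebibliography}

\end{document}
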